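\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\mathsf{d}}
\newcommand\ee{\mathsf{e}}
\newcommand\diag{\mathrm{diag}}

\title{A limit formula for Koornwinder polynomials\\ and the current of the open exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Finn and Vanicat conjectured that the current fluctuations of the open asymmetric exclusion process are given by a limit of rectangular Koornwinder polynomials. We prove this for generic rates when the counting parameter is small, and for all its positive values in two large domains of rates. In the maximal current phase we compute the limit explicitly.
\end{abstract}

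\section{Introduction}

In 1993 Derrida, Evans, Hakim and Pasquier~\cite{DEHP} found the stationary state of the asymmetric exclusion process on $N$ sites between two reservoirs. Their solution was later connected with Askey--Wilson polynomials~\cite{USW}, and with their multivariate extension, the Koornwinder polynomials~\cite{Ca}.

The fluctuations of the current are harder to reach. Their cumulants are generated by a function $E(\mu)$, the top eigenvalue of a matrix of size $2^N$. Gorissen, Lazarescu, Mallick and Vanderzande~\cite{GLMV} proposed a parametric formula for $E(\mu)$, which Lazarescu and Pasquier~\cite{LP} derived from Baxter's $Q$-operator. This formula is an expansion around $\mu=0$.

In 2017 Finn and Vanicat~\cite{FV} brought Koornwinder polynomials into this problem. They built a vector $\Psi^{(m)}(x_1,\ldots,x_n)$, with $n=N$, whose components add up to the rectangular Koornwinder polynomial $P_m=P_{(m^N)}$. On numerical evidence they conjectured that, for $q=e^{-\mu/m}$, both limits
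\[\psi(x)=\lim_{m\to\infty}\frac{\Psi^{(m)}(x)}{P_m(x)},\qquad
F(x)=\lim_{m\to\infty}\frac{\mu}{m}\log P_m(x)\]
exist and are regular in $x$, so that $E(\mu)$ is a second derivative of $F$. We know of no earlier proof.

In this paper we prove their conjecture for generic rates when $\mu$ is small, which is the range that determines all cumulants. We prove it for every $\mu>0$ in the whole maximal current phase, and in a second domain of rates which meets all three phases.

In the maximal current phase we also identify $F$. As a consequence the equation of~\cite{GLMV} has exactly one positive solution for every $\mu>0$, and this solution gives $E(\mu)$. This allows us to let $\mu$ grow in proportion to $N$.

The conjecture cannot hold for all rates and all $\mu$, because $P_m$ may have a pole for infinitely many $m$. Outside the three situations above we do not determine where it holds.

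Our method comes from Lassalle's work~\cite{La} on the Pieri formula of type $C$. There the Macdonald operator is applied to a product of generating functions, on which each shift acts by a simple multiplication. The resulting sums are controlled by the partial fractions of
\[R(u)=\prod_{j}\frac{(1-quz_j)(1-qu/z_j)}{(1-uz_j)(1-u/z_j)}.\]
Lassalle needs a product of two generating functions. We apply both devices to a product of $m$ of them, namely Mimachi's kernel~\cite{Mi}, and let $m$ tend to infinity.

Two other ideas are borrowed. Limits of this kind were studied by Nekrasov and Shatashvili~\cite{NS} through a formal cluster expansion. Our compactness and uniqueness argument follows a pattern familiar from mean field theory~\cite{MS}.

Here is the plan of the paper. Section 2 defines the process, and Section 3 recalls the construction of Finn and Vanicat. The limit formula is stated in Section 4 and proved in Sections 5 and 6. Its two ingredients, a rational identity and the action of the Hecke operators on the kernel, occupy Sections 7 and 8. Section 9 treats large systems.

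\section{The open exclusion process}

A configuration is a word $\sigma\in\{0,1\}^N$. Particles jump to an empty neighbouring site, to the right at rate $1$ and to the left at rate $t$, with $0<t<1$. They enter at site $1$ at rate $\alpha$ and leave it at rate $\gamma$. They leave site $N$ at rate $\beta$ and enter there at rate $\delta$. These four rates are positive. There are unique $a,c>0$ and $b,d\in(-1,0)$ such that
\[\alpha=\frac{1-t}{(1+a)(1+b)},\quad \gamma=-ab\,\alpha,\qquad
\beta=\frac{1-t}{(1+c)(1+d)},\quad \delta=-cd\,\beta.\]
The domain $a<1$, $c<1$ is called the maximal current phase.

We consider the following operators on $(\mathbb{C}^2)^{\otimes N}$,
\[M_0(\xi)=\begin{pmatrix}-1&-ab/\xi\\ \xi&ab\end{pmatrix},\qquad
M_i=\begin{pmatrix}-t&1\\ t&-1\end{pmatrix},\qquad
M_N=\begin{pmatrix}cd&1\\ -cd&-1\end{pmatrix}.\]
Here $M_0$ acts on site $1$ and $M_N$ on site $N$, in the basis $(0,1)$. For $0<i<N$, the matrix $M_i$ acts on sites $i,i+1$ in the basis $(01,10)$, and vanishes on $00$ and $11$. We put
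\[M(\xi)=\alpha M_0(\xi)+M_1+\cdots+M_{N-1}+\beta M_N.\]

Let $J_\tau$ be the net number of particles which have entered at the left end up to time $\tau$. For real $\mu$ the limit
\[E(\mu)=\lim_{\tau\to\infty}\tau^{-1}\log\langle e^{\mu J_\tau}\rangle\]
is the Perron--Frobenius eigenvalue of $M(e^\mu)$. It is simple, and it is the only eigenvalue with a nonnegative eigenvector.

We write $\Sigma v$ for the sum of the components of a vector $v$. Thus $\Sigma M_i=0$ for $1\le i\le N$. We also write $\one=(1,\ldots,1)$ for the point $x_1=\cdots=x_N=1$.

\section{Koornwinder polynomials}

Let $x=(x_1,\ldots,x_N)$. For $0<i<N$ let $s_i$ exchange $x_i$ and $x_{i+1}$. Let $s_0$ replace $x_1$ by $q/x_1$, and $s_N$ replace $x_N$ by $1/x_N$. With
\[\kappa_0=\frac{(1+aq^{1/2}/x_1)(1+bq^{1/2}/x_1)}{1-q/x_1^2},\qquad
\kappa_i=\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}},\]
\[\kappa_N=\frac{(1+cx_N)(1+dx_N)}{1-x_N^2},\]
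the Hecke operators $\nabla_i=\kappa_i(s_i-1)$ preserve Laurent polynomials. A Laurent polynomial is called symmetric if it is fixed by $s_1,\ldots,s_N$.

Let $P_\lambda$ be the monic Koornwinder polynomials~\cite{Ko} with parameters $(q,t)$ and $(-aq^{1/2},-bq^{1/2},-c,-d)$. They are the symmetric eigenfunctions of a difference operator $\mathcal{D}$, which is the restriction of a polynomial in $\nabla_0,\ldots,\nabla_N$ \cite{No,Sa}. We abbreviate $P_m=P_{(m^N)}$.

Finn and Vanicat consider the system
\begin{equation}\label{kz}
\nabla_0\Psi=M_0(\xi)\Psi,\qquad \nabla_i\Psi=M_i\Psi\quad(1\le i\le N),
\end{equation}
for a vector $\Psi(x)$ of Laurent polynomials. Their parameter $s$ is our $1/q$. Theorems 1 and 2 below are theirs, and the matrices $T$ and $U$ go back to Lazarescu~\cite{Lz}. We include proofs because our normalization is different.

Consider the algebra generated by $\dd,\ee$ with $\dd\ee=t\,\ee\dd+1-t$. Let $f,f',g,g'$ be constants with $f'g't^j\ne1$ for $0\le j<N$. There is a unique linear form $\omega$ on the elements of degree at most $N$ such that $\omega(1)=1$ and
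\[\omega(\ee Y)=f\omega(Y)+f'\omega(\dd Y),\qquad
\omega(Y\dd)=g\omega(Y)+g'\omega(Y\ee)\]
for all $Y$ of degree less than $N$. Indeed the numbers $u_i=\omega(\ee^i\dd^{n-i})$ must satisfy
\begin{equation}\label{om}
u_i=f't^{i-1}u_{i-1}+\cdots,\qquad u_{i-1}=g't^{n-i}u_i+\cdots\qquad(1\le i\le n),
\end{equation}
where the dots involve lower degrees. This gives uniqueness, and rational dependence on the constants.

For existence, take $\ee|n\rangle=|n+1\rangle$ and $\dd|n\rangle=(1-t^n)|n-1\rangle$. The two conditions become three-term recurrences for a row vector and a column vector. When the constants are small, the pairing of these vectors converges and defines $\omega$. The general case follows by rationality.

If the four constants are nonnegative and $f'g'<1$, then (\ref{om}) shows inductively that $\omega$ is nonnegative on all words. It is positive on all words if in addition $f,g>0$.

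We shall use the two forms
\begin{align*}
\omega_T:&\quad (f,f',g,g')=\big((1+ab)/\xi,\,-ab/\xi^2,\,1+cd,\,-cd\big),\\
\omega_U:&\quad (f,f',g,g')=\big(q^{1/2}(a+b)/\xi,\,-abq/\xi^2,\,c+d,\,-cd\big).
\end{align*}
With $L(y)=\begin{pmatrix}y&\ee\\ \dd&1/y\end{pmatrix}$, we apply them entrywise and define
\[T(\xi)=\omega_T\big(L(1)\otimes\cdots\otimes L(1)\big),\qquad
U(\xi)=\omega_U\big(L(x_1)\otimes\cdots\otimes L(x_N)\big).\]
For $\xi=1$ the form $\omega_T$ is the character $\dd=\ee=1$, so that all entries of $T(1)$ are equal to $1$.

\begin{theo}
Assume $abcd\,q^kt^j\neq1$ for $0\le k<2m$ and $0\le j<N$. Starting from any vector $\Psi^{(0)}$ with $\Sigma\Psi^{(0)}=1$, define
\begin{equation}\label{rec}
\Psi^{(k+1)}=U(q^{-k})\,T(q^{-k})\,\Psi^{(k)}\qquad(0\le k<m).
\end{equation}
Then $\Psi^{(m)}$ solves (\ref{kz}) with $\xi=q^{-m}$, and $\Sigma\Psi^{(m)}=P_m$.
\end{theo}
\begin{proof}
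Let $M_i^*$ be obtained from $M_i$ by exchanging the two diagonal entries displayed in Section 2. The relation $1-\dd\ee=t(1-\ee\dd)$ gives
\begin{equation}\label{bulk}
M_i^*\,(L(1)\otimes L(1))=(L(1)\otimes L(1))\,M_i\qquad(0<i<N).
\end{equation}
At the two ends we have
\begin{align*}
M_0^*(\xi)L(1)-L(1)M_0(\xi)&=(1+ab-\xi\ee-ab\,\dd/\xi)\,\diag(1,-1),\\
M_N^*L(1)-L(1)M_N&=(\dd+cd\,\ee-1-cd)\,\diag(1,-1).
\end{align*}
Hence $M_i^*T=TM_i$ for all $i$. So $T(\xi)$ sends solutions of (\ref{kz}) to solutions of the starred system. The constant vector $T(1)\Psi^{(0)}$ also solves the starred system, with $\xi=1$.

Next we claim that
\begin{equation}\label{U}
\kappa_i\,(s_iU-U)=M_iU-(s_iU)M_i^*,
\end{equation}
where $U$ and $M_0^*$ are taken at $\xi$, and $M_0$ at $\xi/q$. For $i=0,N$ this results from
\begin{align*}
M_0(\xi/q)L(y)-L(q/y)M_0^*(\xi)&=(y+abq/y+\xi\ee+abq\,\dd/\xi)\,\diag(-1,1/q),\\
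M_NL(y)-L(1/y)M_N^*&=(1/y+cd\,y+\dd+cd\,\ee)\,\diag(1,-1).
\end{align*}
For $0<i<N$, put $A=\diag(1,1/x_i)\otimes\diag(1,1/x_{i+1})$. Then
\[L(x_i)\otimes L(x_{i+1})=x_ix_{i+1}\,A\,(L(1)\otimes L(1))\,A,\qquad
(\kappa_i+M_i)A=(s_iA)(\kappa_i+M_i^*),\]
and (\ref{U}) follows from (\ref{bulk}). By (\ref{U}), the matrix $U(\xi)$ sends solutions of the starred system to solutions of (\ref{kz}) at $\xi/q$. This proves the first assertion.

In $\Psi^{(m)}$ all exponents lie in $[-m,m]$. The monomial $\prod_i x_i^{(1-2\sigma_i)m}$ occurs only in the component $\sigma$, with coefficient $1$. So the components are linearly independent. Their sum $Z$ is symmetric, since $\Sigma M_i=0$ for $i\ge1$.

By (\ref{kz}) we have $\mathcal{D}Z=\ell\,\Psi^{(m)}$ for some row vector $\ell$. As $\mathcal{D}Z$ is symmetric, $\ell M_i=0$ for $i\ge1$, which forces $\ell$ to be a multiple of $\Sigma$. Thus $Z$ is an eigenfunction of $\mathcal{D}$ with leading monomial $(x_1\cdots x_N)^m$, that is $Z=P_m$.
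\end{proof}

In the rest of the paper $\mu\ne0$ is real and
\[q=e^{-\mu/m}.\]
Then $\Psi^{(m)}$ solves (\ref{kz}) with $\xi=e^\mu$, independently of $m$.

\begin{theo}
Suppose that, on a real neighbourhood of $\one$, $\Psi^{(m)}/P_m$ tends uniformly to $\psi$, and $\frac{\mu}{m}\log|P_m|$ tends uniformly to $F$ together with its first derivatives. Suppose that $\psi$ and $F$ are analytic. Then
\[M(e^\mu)\,\psi(\one)=\frac{1-t}{2}\,\frac{\partial^2F}{\partial x_1^2}(\one)\,\psi(\one).\]
\end{theo}
\begin{proof}
The system (\ref{kz}) reads $\Psi(s_ix)=(1+\kappa_i^{-1}M_i)\Psi(x)$. We start from $x=(y,1,\ldots,1)$ and apply successively $s_1,\ldots,s_N,\ldots,s_1,s_0$. This gives
\[\Psi^{(m)}(qy,1,\ldots,1)=S_q(y)\,\Psi^{(m)}(y,1,\ldots,1).\]
The matrix $S_q(y)$ is a product in which each $1+\frac{1-y}{1-ty}M_i$, with $0<i<N$, occurs twice. Its two other factors are
\[1+\frac{1-y^2}{(1+cy)(1+dy)}M_N,\qquad
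1+\frac{1-qy^2}{(1+aq^{1/2}y)(1+bq^{1/2}y)}M_0(e^\mu).\]
Therefore $S_1(y)=1+2\frac{1-y}{1-t}M(e^\mu)+O((1-y)^2)$.

Dividing by $P_m(y,1,\ldots,1)$ and passing to the limit, we get $e^{-y\partial_yF}\psi=S_1(y)\psi$. Now $\partial_yF(\one)=0$ by symmetry. It remains to compare the terms of order $1-y$.
\end{proof}

\section{A limit formula}

The following result is the conjecture of Finn and Vanicat.

\begin{theo}
Assume one of the following conditions.
\begin{itemize}
\item[(i)] $a<1$, $c<1$ and $\mu>0$.
\item[(ii)] $0<\alpha-\gamma\le1-t$, $0<\beta-\delta\le1-t$ and $\mu>0$.
\item[(iii)] $\gamma\delta t^j\ne\alpha\beta$ for $0\le j<N$, and $|\mu|$ is small enough.
\end{itemize}
Let $\Omega$ be $(0,\infty)^N$ in the first two cases, and a small real neighbourhood of $\one$ in the third. Then the limits
\[\psi(x)=\lim_{m\to\infty}\frac{\Psi^{(m)}(x)}{P_m(x)},\qquad
F(x)=\lim_{m\to\infty}\frac{\mu}{m}\log|P_m(x)|\]
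exist locally uniformly on $\Omega$, and are real analytic. The vector $\psi(\one)$ is the Perron--Frobenius vector of $M(e^\mu)$, and for every $i$ we have
\[E(\mu)=\frac{1-t}{2}\,\frac{\partial^2F}{\partial x_i^2}(\one).\]
\end{theo}

In case (i) the limit is explicit. We denote by $\TT$ the unit circle, and by $\int$ the mean value over $\TT$ or $\TT^k$. As usual $(u;t)_\infty=\prod_{j\ge0}(1-ut^j)$, and a list of arguments or a sign $\pm$ stands for a product. Put $X_i=x_i+1/x_i$ and
\[w(z)=\frac{(z^{\pm2};t)_\infty}{(az^{\pm1},bz^{\pm1},cz^{\pm1},dz^{\pm1};t)_\infty},\qquad
\phi(z)=\prod_{i=1}^N(X_i+z+1/z).\]
Let $K$ be the convolution operator on $\TT$ defined by
\[K1=0,\qquad Kz^k=\frac{t^{|k|}}{1-t^{|k|}}\,z^k\quad(k\ne0).\]
Its kernel is smooth, and $\int h\,Kh>0$ for every real nonconstant continuous $h$.

\begin{theo}
Let $a<1$, $c<1$, $\mu>0$ and $x\in(0,\infty)^N$. There is a unique pair formed by a real continuous function $W$ on $\TT$ and a number $B>0$, such that
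\begin{equation}\label{tba}
W=\frac12\log\big(1+B\,w\,\phi\,e^{-2KW}\big),\qquad \int W=\mu.
\end{equation}
The function $F$ is determined by
\[\frac{\partial F}{\partial X_i}=\int\frac{W}{X_i+z+1/z},\qquad
F=\mu\sum_{i=1}^N\log X_i+o(1)\quad(X_1,\ldots,X_N\to\infty).\]
In particular, with $W$ taken at $x=\one$, we have
\begin{equation}\label{E}
E(\mu)=(1-t)\int\frac{W}{2+z+1/z}.
\end{equation}
\end{theo}

Let us comment on these statements. At $x=\one$, after changing the signs of $W$ and $B$, the expansion of (\ref{tba}) and (\ref{E}) in powers of $B$ is the formula of~\cite{GLMV,LP}. Theorem 4 proves it, and requires neither an expansion nor a bound on $\mu$. The cumulants are rational functions of the rates, so it determines them in the other phases as well.

On the other hand, some hypothesis is necessary in Theorem 3. For $N=1$, $P_m$ is a monic Askey--Wilson polynomial, with denominator $\prod_{k=m}^{2m-1}(1-abcd\,q^k)$. For generic rates subject to $abcd=e^{3\mu/2}$, it has a pole for every even $m$.

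\section{Proof in the maximal current phase}

In this section and in Sections 7 and 8, we assume condition (i).

Let $w_m$ be obtained from $w$ by substituting $aq^{1/2},bq^{1/2}$ for $a,b$, and put
\[\Pi(z,z')=\frac{(z^{\pm1}z'^{\pm1};t)_\infty}{(qz^{\pm1}z'^{\pm1};t)_\infty},\qquad
\Delta_k=\prod_{1\le j<l\le k}\Pi(z_j,z_l)\prod_{j=1}^kw_m(z_j).\]
Mimachi~\cite{Mi} proved that
\[\prod_{i=1}^N\prod_{j=1}^m(X_i-z_j-1/z_j)=\sum_{\lambda\subset(m^N)}(-1)^{|\hat\lambda|}P_\lambda(x)\,P'_{\hat\lambda}(z).\]
Here $\hat\lambda=(N-\lambda'_m,\ldots,N-\lambda'_1)$, and the $P'$ are the Koornwinder polynomials in $m$ variables, with the same four parameters but with $q$ and $t$ exchanged. After the change $z_j\to-z_j$, they are orthogonal for the weight $\Delta_m$ on $\TT^m$. Hence
\begin{equation}\label{int}
P_m(x)=\int\Delta_m\prod_{j=1}^m\phi(z_j)\ \Big/\int\Delta_m.
\end{equation}

For $x\in(0,\infty)^N$ we have $X_i\ge2$, so the integrand is nonnegative. We denote by $\EE_m$ the expectation for the probability measure on $\TT^m$ proportional to $\Delta_m\prod_j\phi(z_j)$.

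The proof rests on two results, which are established in Sections 7 and 8. The letter $C$ denotes constants independent of $m$ and $k$.

\begin{theo}
Equation (\ref{tba}) has a unique solution, and $W/\phi$ is an analytic function of $(x,\mu)$ with values in the continuous functions on $\TT$. For any continuous function $\theta$ on $\TT^k$ we have, locally uniformly in $x\in(0,\infty)^N$,
\begin{gather}
\Big|\,\EE_m\frac{\theta(z_1,\ldots,z_k)}{\phi(z_1)\cdots\phi(z_k)}\Big|\le C^k\sup|\theta|\qquad(k\le m),\label{bound}\\
\lim_{m\to\infty}\EE_m\frac{\theta(z_1,\ldots,z_k)}{\phi(z_1)\cdots\phi(z_k)}
=\mu^{-k}\int\theta\,\prod_{j=1}^k\frac{W(z_j)}{\phi(z_j)}.\label{lln}
\end{gather}
\end{theo}

\begin{theo}
For each configuration $\sigma$ there is a polynomial $H$ in the $\nabla_i$ such that $\Psi^{(m)}_\sigma=HP_m$, and
\begin{equation}\label{exp}
H\prod_{j=1}^m\phi(z_j)=\sum_{J\subset\{1,\ldots,m\}}(1-q)^{|J|}\,\theta_{|J|}(x;z_J)\prod_{j\notin J}\phi(z_j).
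\end{equation}
The $\theta_k$ are Laurent polynomials in $x,z_1,\ldots,z_k$. For $x$ in a compact subset of $(\mathbb{C}^*)^N$, $z_j\in\TT$ and $m$ large, we have $|\theta_k|\le C^{k+1}$. On such sets each $\theta_k$ has a uniform limit $\theta_k^\infty$ as $m\to\infty$.
\end{theo}

\begin{proof}[Proof of Theorem 3 (i) and of Theorem 4]
By (\ref{int}) and Theorem 5 we have, locally uniformly,
\[\frac{\partial}{\partial X_i}\,\frac{\mu}{m}\log P_m=\mu\,\EE_m\frac{1}{X_i+z_1+1/z_1}\longrightarrow\int\frac{W}{X_i+z+1/z}.\]
Formula (\ref{int}) also gives
\[\prod_i(X_i-2)^m\le P_m\le\prod_i(X_i+2)^m.\]
So $\frac{\mu}{m}\log P_m-\mu\sum_i\log X_i$ tends to $0$ at infinity, uniformly in $m$. These two facts show that $F$ exists and is given by Theorem 4. It is analytic because $W/\phi$ is.

We now apply $H$ to (\ref{int}), where $\Delta_m$ does not depend on $x$. By (\ref{exp}) we get
\[\frac{\Psi^{(m)}_\sigma}{P_m}=\sum_{k=0}^m\binom mk(1-q)^k\,\EE_m\frac{\theta_k}{\phi(z_1)\cdots\phi(z_k)}.\]
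Since $m(1-q)\le\mu$, the term of index $k$ is bounded by $C^{k+1}/k!$. Dominated convergence yields
\[\psi_\sigma(x)=\sum_{k\ge0}\frac1{k!}\int\theta_k^\infty\prod_{j=1}^k\frac{W(z_j)}{\phi(z_j)}.\]
This series converges normally on a complex neighbourhood of each real point, so $\psi$ is analytic.

We have $\Sigma\psi=1$, and $\partial_{x_1}^2F=2\,\partial_{X_1}F$ at $x=\one$. By Theorem 2, the right-hand side $\tilde E(\mu)$ of (\ref{E}) is therefore an eigenvalue of $M(e^\mu)$, with eigenvector $\psi(\one)$. It is continuous in $\mu>0$.

Let $\mu\to0$. As $W\ge0$ and $\int W=\mu$, the function $KW$ tends uniformly to $0$, and (\ref{tba}) forces $B\to0$. From $W\le\frac12Bw\phi e^{-2KW}$ we obtain $\tilde E(\mu)\to0=E(0)$. Thus the set where $\tilde E=E$ is nonempty and closed in $[0,\infty)$. It is also open, because $E(\mu)$ is a simple eigenvalue. Hence $\tilde E=E$.
\end{proof}

\section{The other rates}

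Outside the maximal current phase, the integral (\ref{int}) is no longer available. We use the recurrence (\ref{rec}), whose coefficients vary slowly with $k$.

\begin{proof}[Proof of Theorem 3 (ii) and (iii)]
Let $Q_\nu(x)$ be the value of $U(e^\nu)T(e^\nu)$ at $q=1$. We call a real point $x$ admissible if, for all $\nu$ between $0$ and $\mu$, the matrix $Q_\nu(x)$ has a simple eigenvalue $\Lambda_\nu(x)$ of modulus larger than all others, with an eigenvector $v_\nu(x)$ such that $\Sigma v_\nu=1$.

In case (ii) we have $a+b\ge0$, $c+d\ge0$, $1+ab>0$ and $1+cd>0$. In particular $abcd<1$. By Section 3, the entries of $T$ are positive, and $U$ is nonnegative with a positive diagonal. So $Q_\nu(x)$ has positive entries for all $x\in(0,\infty)^N$. All these points are admissible, and $v_\nu$ is positive.

In case (iii) we have $Q_0(\one)=p\,\Sigma$, where the component $p_\sigma$ is the value of $\omega_U$ on a product of factors $1+\ee$ and $1+\dd$. This vector lies in the kernel of $M(1)$ by~\cite{DEHP}. It is not zero, by induction on $N$ and the relation
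\[p_{0\sigma}+ab\,p_{1\sigma}=(1+a)(1+b)\,p_\sigma.\]
Thus $p$ is a nonzero multiple of the stationary distribution, and $\Sigma p\ne0$. By continuity, for $\mu$ small, the points near $\one$ are admissible and $v_\mu(\one)$ is positive.

Now fix an admissible point, and a compact complex neighbourhood of it on which the defining properties persist. All estimates below are uniform on this neighbourhood.

The map $v\mapsto Q_\nu v/\Sigma Q_\nu v$ fixes $v_\nu$, and its differential there has spectral radius less than $1$. By compactness there are $r$ and $\varepsilon$, independent of $\nu$, such that its $r$-th iterate halves the distance to $v_\nu$ on the ball of radius $\varepsilon$.

Put $\nu_k=k\mu/m$, choose $\Psi^{(0)}=v_0$, and let $\epsilon_k$ be the distance from $\Psi^{(k)}/\Sigma\Psi^{(k)}$ to $v_{\nu_k}$. The $r$ matrices of (\ref{rec}) with indices $k,\ldots,k+r-1$ differ from $Q_{\nu_k}$ by $O(1/m)$. Therefore
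\[\epsilon_{k+r}\le\epsilon_k/2+O(1/m)\]
as long as $\epsilon_k<\varepsilon$. Since $\epsilon_0=0$, we get $\epsilon_k=O(1/m)$ for all $k\le m$. It follows that
\[\Sigma\Psi^{(k+1)}/\Sigma\Psi^{(k)}=\Lambda_{\nu_k}+O(1/m).\]
Hence both limits exist, and
\[\psi(x)=v_\mu(x),\qquad F(x)=\int_0^\mu\log|\Lambda_\nu(x)|\,d\nu.\]
They are analytic. As the convergence of $\frac\mu m\log(\pm P_m)$ holds on a complex neighbourhood, the derivatives converge too. Theorem 2 applies, and the eigenvector $\psi(\one)$ is positive. So its eigenvalue is $E(\mu)$.
\end{proof}

\section{A rational identity}

For $z_1,\ldots,z_m\in\TT$ we consider
\[R(u)=\prod_{j=1}^m\frac{(1-quz_j)(1-qu/z_j)}{(1-uz_j)(1-u/z_j)},\]
which satisfies $R(u)R(1/qu)=q^{2m}$. Its poles $\eta=z_j^{\pm1}$ are generically simple. As in~\cite[Section 8]{La}, Lagrange interpolation gives
\[R(u)=q^{2m}+\sum_\eta\frac{r_\eta}{1-u/\eta},\qquad
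r_{z_m}=(1-q)\,\frac{1-qz_m^2}{1-z_m^2}\,\hat R(z_m),\]
where $\hat R$ is the same product over $z_1,\ldots,z_{m-1}$.

We expand this identity at $u=0$ and at $u=\infty$, and subtract. For every $k\in\mathbb{Z}$ we obtain
\begin{equation}\label{lag}
\sum_\eta r_\eta\,\eta^{-k}=[u^k]\Big(R(u)-\frac{q^{2m}}{R(1/qu)}\Big).
\end{equation}
Here the first term is a power series in $u$, and the second one is a power series in $1/u$.

The same function governs the interaction between $z=z_m$ and the other variables, because
\begin{equation}\label{inter}
\prod_{l<m}\Pi(z,z_l)=\prod_{n\ge0}\frac1{\hat R(t^nz)\,\hat R(t^n/z)}.
\end{equation}
The factor $\hat R(z)$ of the residue cancels one factor of this product. What remains can be continued to the outside of the circle, and this is what closes the equations.

\begin{proof}[Proof of Theorem 5]
To obtain local uniformity, we let $x$ depend on $m$ and converge to a point of $(0,\infty)^N$. We put $V_m=w_m\phi$, and denote its limit by $V=w\phi$.

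\textit{(i) Bounds.} Let $I_k=\int\Delta_k\prod_{j\le k}\phi(z_j)$. The mean value of $\log|1-yz|$ is zero for $|y|\le1$. So the mean values in $z$ of $\log\Pi(z,z')$ and $\log w_m$ vanish, while that of $\log\phi$ is $\sum_i|\log x_i|\ge0$. Jensen's inequality in the last variable gives $I_k\ge I_{k-1}$.

Moreover $0\le\Pi\le e^{C/m}$. Indeed $|1-y|/|1-qy|$ is at most $2/(1+q)$ for $|y|=1$, and at most $1+(1-q)|y|/(1-t)$ for $|y|\le t$. At most $km$ factors $\Pi$ involve one of $z_1,\ldots,z_k$. The joint density of these variables is therefore at most
\[e^{Ck}\,\frac{I_{m-k}}{I_m}\prod_{j=1}^kV_m(z_j)\le e^{Ck}\prod_{j=1}^kV_m(z_j).\]
This proves (\ref{bound}).

\textit{(ii) Passage to the limit in (\ref{lag}).} Let $\mathcal{M}$ be the compact space of probability measures on $\TT$ invariant under $z\to1/z$. For $\rho\in\mathcal{M}$, with moments $\rho_k$, we define
\[R_\rho(u)=\exp\Big(2\mu\sum_{k\ge1}\rho_ku^k\Big)\qquad(|u|<1),\]
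\[G_\rho(z)=\frac1{R_\rho(1/z)}\prod_{n\ge1}\frac1{R_\rho(t^nz)\,R_\rho(t^n/z)}\qquad(1<|z|<1/t).\]
If $\rho$ is the empirical measure of the $2m$ points $z_j^{\pm1}$, we have
\[\log R(u)=2m\sum_{k\ge1}\frac{1-q^k}{k}\,\rho_k\,u^k.\]
Thus $R-R_\rho$ tends to $0$ on compact subsets of the open disc, uniformly in the $z_j$. The same holds for $\hat R$ and the empirical measure $\hat\rho$ of $z_1^{\pm1},\ldots,z_{m-1}^{\pm1}$.

Let $\Theta(\rho)$ be a polynomial in the moments. We multiply (\ref{lag}) by $\Theta$ and take expectations. By symmetry the $2m$ poles contribute equally. With (\ref{inter}), the left-hand side becomes
\begin{equation}\label{gnz}
\frac{2m(1-q)}{I_m}\int\Delta_{m-1}\prod_{l<m}\phi(z_l)\int\Theta\,z^{-k}\,\frac{1-qz^2}{1-z^2}\,V_m(z)\,G(z),
\end{equation}
where the inner integral is over $z=z_m$, and $G$ is defined as $G_\rho$ with $\hat R$ in place of $R_\rho$.

Choose $r>1$ with $r\max(t,a,|b|,c,|d|)<1$. The function $1/\hat R(u)$ is holomorphic for $|u|<1/q$, the weight $V_m$ vanishes at $z=\pm1$, and $\Theta$ is a Laurent polynomial in $z$. So the inner integrand is holomorphic for $1\le|z|\le r$, and we may integrate over $|z|=r$. On this circle it equals $\Theta(\hat\rho)z^{-k}V(z)G_{\hat\rho}(z)+o(1)$, uniformly.

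The outer measure in (\ref{gnz}) has total mass at most $2\mu$, since $I_{m-1}\le I_m$. Along a subsequence, its image under $\hat\rho$ converges to a measure $\PP'$ on $\mathcal{M}$, and the law of $\rho$ converges to a probability measure $\PP$. Define continuous functions on $\mathcal{M}$ by
\[A_k(\rho)=[u^k]\Big(R_\rho(u)-\frac{e^{-2\mu}}{R_\rho(1/u)}\Big),\qquad
A'_k(\rho)=[z^k]\,V(z)G_\rho(z),\]
the last coefficient being taken on $|z|=r$. We have shown that $\Theta A_k$ and $\Theta A'_k$ have the same integral, for $\PP$ and $\PP'$ respectively. By the Stone--Weierstrass theorem,
\[A_k\,\PP=A'_k\,\PP'\qquad(k\in\mathbb{Z}).\]
Now $A_0=1-e^{-2\mu}$ is a positive constant, so $\PP=(A'_0/A_0)\,\PP'$. For $\PP$-almost every $\rho$ we thus have $A'_0>0$, and $A_k=\chi A'_k$ for all $k$, with $\chi=A_0/A'_0$.

\textit{(iii) The integral equation.} Fix such a $\rho$. For $k>0$ the Taylor coefficients of $R_\rho$ are Laurent coefficients of $\chi VG_\rho$. Hence $R_\rho$ is holomorphic for $|u|<r$, and
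\begin{equation}\label{wr}
R_\rho(z)-\frac{e^{-2\mu}}{R_\rho(1/z)}=\chi\,V(z)G_\rho(z)\qquad(1<|z|<r).
\end{equation}
In the unit disc, $1+\mu^{-1}\log|R_\rho|$ is the Poisson integral of $\rho$, so that $|R_\rho|\ge e^{-\mu}$. Consequently $\log R_\rho$ is holomorphic near the closed disc, and $\rho$ has an analytic density $W/\mu$. On $\TT$ we have
\[R_\rho(z)R_\rho(1/z)=e^{2W-2\mu},\qquad \prod_{n\ge1}R_\rho(t^nz)R_\rho(t^n/z)=e^{2KW}.\]
Identity (\ref{wr}) extends to $\TT$. Multiplying it by $e^{2\mu}R_\rho(1/z)$, we find
\[e^{2W}-1=\chi e^{2\mu}\,Ve^{-2KW}.\]
This is (\ref{tba}) with $B=\chi e^{2\mu}$. In particular a solution exists.

\textit{(iv) Uniqueness.} Let $(W_1,B_1)$ and $(W_2,B_2)$ be two solutions, and $h=W_1-W_2$. For $z\ne\pm1$ we have
\[\log(e^{2W_1}-1)-\log(e^{2W_2}-1)=\log(B_1/B_2)-2Kh.\]
The left-hand side has the sign of $h$. Multiplying by $h$ and using $\int h=0$, we get $\int h\,Kh\le0$. So $h=0$, and then $B_1=B_2$.

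Every limit $\PP$ is therefore concentrated at $W/\mu$, and the empirical measure converges in probability. By symmetry, the law of $(z_1,\ldots,z_k)$ converges weakly to the product of $k$ copies of $W/\mu$. The function $\phi$ can only vanish at $z=-1$. By step (i), the region where some $z_j$ is within $\varepsilon$ of $-1$ contributes $O(\varepsilon)$ to the left-hand side of (\ref{lln}). This proves (\ref{lln}).

\textit{(v) Analyticity.} We apply the implicit function theorem to (\ref{tba}), with unknowns $W$ and $\log B$. With $\vartheta=1-e^{-2W}$, the differential is
\[(h,y)\mapsto\Big(h-\vartheta\,(y/2-Kh),\ \int h\Big).\]
It is a compact perturbation of the identity. On its kernel we have
\[\int\vartheta\,(y/2-Kh)^2=\int h\,(y/2-Kh)=-\int h\,Kh\le0.\]
As $\vartheta>0$ for $z\ne\pm1$, this gives $h=0$ and $y=0$. So the differential is invertible, and $(W,B)$ is analytic in $(x,\mu)$. Finally
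\[\frac W\phi=\frac12\,Bwe^{-2KW}\,\frac{\log(1+Y)}{Y},\qquad Y=Bw\phi e^{-2KW}\ge0,\]
is analytic as well.
\end{proof}

\section{Action of the Hecke operators}

\begin{proof}[Proof of Theorem 6]
We first construct $H$. Let $\mathcal{L}$ be the smallest space of row vectors which contains $\Sigma$ and is stable under right multiplication by $M_0(\xi),M_1,\ldots,M_N$. Here $\xi=e^\mu>1$. We claim that $\mathcal{L}$ contains all row vectors.

Write $e(y)=(1,y)$, so that $\Sigma=e(1)^{\otimes N}$. We have
\[e(y)M_0=(\xi y-1)\,e(ab/\xi),\qquad
\big(e(0)\otimes e(y)\big)(1+M_i/t)=e(y/t)\otimes e(0).\]
Suppose that $e(y)^{\otimes k}\otimes e(0)^{\otimes(N-k)}\in\mathcal{L}$, with $y\ge1$ and $k\ge1$. Since $\xi y\neq1$ and $ab/\xi<0$, the first relation allows us to replace the first factor by $e(0)$. The second one moves this factor to the right. We obtain
\[e(y/t)^{\otimes(k-1)}\otimes e(0)^{\otimes(N-k+1)}\in\mathcal{L}.\]
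By induction $\mathcal{L}$ contains the coordinate form of the empty configuration. On coordinate forms, $M_0$ creates a particle at site $1$, and $M_i$ moves a particle from $i$ to $i+1$, up to a multiple of the initial form. This proves the claim.

By (\ref{kz}) we have $\nabla_i(\ell\Psi)=(\ell M_i)\Psi$ for every row vector $\ell$. Hence $\Psi^{(m)}_\sigma=HP_m$, where $H$ is a polynomial in the $\nabla_i$ \emph{whose coefficients do not depend on $m$}.

On symmetric Laurent polynomials, $H$ acts as a difference operator
\[Hf(x)=\sum_{n}h_n(x)\,f(q^{n_1}x_1,\ldots,q^{n_N}x_N),\]
with $n$ in a fixed finite subset of $\mathbb{Z}^N$. The $h_n$ are fixed rational functions of $x$ and $q^{1/2}$. Their denominators are products of factors $1-q^jx_i^{\pm2}$ and $1-q^jx_i^{\pm1}x_l^{\pm1}$, with $i\ne l$.

On the product $\prod_j\phi(z_j)$ each shift acts factor by factor. The shift by $n$ turns $\phi(z)$ into $\phi(z)+(1-q)\phi_n(z)$, where $\phi_n$ is a Laurent polynomial in $x$, $z$ and $q$. Expanding the product we get (\ref{exp}), with
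\begin{equation}\label{theta}
\theta_k=\sum_nh_n(x)\,\phi_n(z_1)\cdots\phi_n(z_k).
\end{equation}
The terms of this sum have poles which accumulate at $x=\one$. However these poles cancel. Indeed, by inclusion and exclusion,
\[(1-q)^k\theta_k=\sum_{I\subset\{1,\ldots,k\}}(-1)^{k-|I|}\prod_{j\notin I}\phi(z_j)\cdot H\prod_{j\in I}\phi(z_j),\]
which is a Laurent polynomial in $x$.

Enclose the given compact set in a product of annuli $1/\varrho_i\le|x_i|\le\varrho_i$, with distinct radii $\varrho_i>1$. On the distinguished boundary $|x_i|=\varrho_i^{\pm1}$, the functions $h_n$ and $\phi_n$ are bounded and converge uniformly as $q\to1$. By (\ref{theta}), on this boundary we have $|\theta_k|\le C^{k+1}$, and $\theta_k$ converges uniformly. The maximum principle extends both properties to the product of annuli.
\end{proof}

\section{Large systems}

Theorem 4 holds for all $\mu>0$, so we may take $\mu$ proportional to $N$. This regime describes currents which exceed their mean by a finite amount. We write $E_N$ for $E$.

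\begin{theo}
Let $a<1$, $c<1$ and $\nu>0$. There is a unique continuous function $h$ on $\TT$ such that, for some real constant $\lambda$,
\[2h=\max\big(0,\ \lambda+\log(2+z+1/z)-2Kh\big),\qquad\int h=\nu.\]
We have
\[\lim_{N\to\infty}\frac{E_N(N\nu)}{N}=(1-t)\int\frac{h}{2+z+1/z}.\]
In particular this limit does not depend on the boundary rates.
\end{theo}
\begin{proof}
Let $(W,B)$ solve (\ref{tba}) at $x=\one$ and $\mu=N\nu$. With $h_N=W/N$ and $\lambda_N=N^{-1}\log B$, the equation reads
\[h_N=\frac1{2N}\log\big(1+we^{Ng_N}\big),\qquad g_N=\lambda_N+\log(2+z+1/z)-2Kh_N.\]
Since $h_N\ge0$ and $\int h_N=\nu$, the functions $Kh_N$ are bounded and equicontinuous. The sequence $\lambda_N$ is bounded, for otherwise $\int h_N$ would tend to $0$ or to infinity along a subsequence.

Thus we may assume that $\lambda_N$ and $Kh_N$ converge. Then $h_N$ is uniformly bounded, and converges for $z\ne\pm1$ to a solution $h$ of the stated equation.

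On a fixed neighbourhood of $z=-1$ we have $g_N\le-1$, hence $h_N\le we^{-N}$. As $w/(2+z+1/z)$ is bounded, we can pass to the limit in (\ref{E}).

Finally let $h_1,h_2$ be two solutions. The function $y\mapsto\max(0,y)$ is nondecreasing, so
\[(h_1-h_2)\big(\lambda_1-\lambda_2-2K(h_1-h_2)\big)\ge0.\]
Integrating, we get $\int(h_1-h_2)K(h_1-h_2)\le0$, whence $h_1=h_2$. The whole sequence therefore converges.
\end{proof}

Several questions remain. For which rates outside (i) and (ii) does Theorem 3 hold for all $\mu>0$? What replaces Theorem 4 when $a>1$ and the measure $\Delta_m$ acquires a discrete part? Do Koornwinder polynomials of non rectangular shape govern the currents of the process with several species in the same way?

\end{document}
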